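\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\title[Spectrum of congruence hyperbolic manifolds]{On the spectrum of
congruence hyperbolic manifolds: a short proof in the complex and
quaternionic cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Ab}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

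\begin{abstract}
Bergeron and Clozel proved that an eigenvalue of the Laplacian on the forms
of a complex or quaternionic congruence hyperbolic manifold is an even
integer, or else lies above the tempered bound minus a constant
$\varepsilon<1$. We give a short proof, the same in both cases. Like theirs,
it starts from the work of Arthur and Mok on quasi-split groups. The
enumeration of Arthur parameters is replaced by a single property: a real,
non-integral coordinate of an automorphic infinitesimal character always has
another one close to it.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the quotients $Y=\Gamma\backslash X$, where $X=G/K$ is the
symmetric space of $G=\U(n,1)$ or $\Sp(n,1)$ and $\Gamma$ is a congruence
subgroup (see \S\ref{groups}). They need not be compact. The metric is the
usual one, with curvature pinched between $-4$ and $-1$, and $\Delta_k$ is
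the positive Laplacian on $k$-forms. Let $\alpha_k$ be the bottom of the
continuous $L^2$ spectrum of $\Delta_k$ on $X$. Put $N=n+1$ in the complex
case and $N=2n+3$ in the quaternionic case. We prove the main theorem of
Bergeron and Clozel \cite[Th\'eor\`eme 1.1]{BC}, with their constant.

\begin{thm}\label{main}
Let $\varepsilon=\big(\frac{N^2-1}{N^2+1}\big)^2$. For every congruence
subgroup $\Gamma$, every $k$, and every $\lambda$ in the $L^2$ spectrum of
$\Delta_k$ on $Y$,
\begin{enumerate}
\item $\lambda$ is an even integer, or
\item $\lambda\ge\alpha_k-\varepsilon$.
\end{enumerate}
Under the Ramanujan conjecture for general linear groups, this holds with
$\varepsilon=0$.
\end{thm}

We keep the general plan of \cite{Ast,Inv,BC}: read $\lambda$ off an
infinitesimal character, and move that character to quasi-split groups by the
stable trace formula. In \cite{BC} one first determines the infinitesimal
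characters within Arthur packets, then destabilises along iterated endoscopic
groups, and finds parameters for the Levi terms. One must then go through the
real parameters that can occur. This is done in \cite[\S6.2]{Ast} for
$\U(n,1)$. For $\Sp(n,1)$ it takes a classification of the parameters and a
discussion of four cases \cite[\S\S4.2--4.3]{BC}.

Here we retain only one property of an infinitesimal character, that of
having no \emph{isolated coordinate} (Theorem \ref{pair}). In rank one it
gives the bound and the parity in Theorem \ref{main} at the same time, with
no knowledge of the unitary dual (\S\ref{spectral}). It holds for Arthur
parameters because a bilinear form pairs their weights (\S\ref{local}).
Finally, an isolated coordinate remains isolated in whichever factor of an
endoscopic group or Levi subgroup it falls. For a minimal counterexample all
these terms therefore vanish, and the trace formula has a single term on each
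side (\S\ref{global}). No parameters are listed and no packets are used.

Several of the devices are borrowed. Proving the vanishing of stable
distributions by induction and positivity is the method of
\cite[\S3.4]{Ar}; Shin \cite{Shin} uses it to transfer infinitesimal
characters to $\GL_N$. The stable multiplicity formula is applied to inner
forms in \cite[\S3.3]{KMSW} and \cite{Taibi}. Lemma \ref{stable} exploits the
centre of the enveloping algebra as in \cite[\S2]{BC}. The last step of Lemma
\ref{weights} is a form of the familiar fact that constituents of bad parity
have even multiplicity \cite{GGP,MR}.

The foundations are no lighter than those of \cite{BC}. We use the
stabilisation of the trace formula, the theorems of Arthur \cite{Ar} and Mok
\cite{Mok} for \emph{quasi-split} groups, and the Luo--Rudnick--Sarnak bound.
They are stated in \S\ref{groups} and \S\ref{inputs}. The results on which
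\cite{Ar,Mok,MW} were conditional are supplied by the preprints
\cite{AGIKMS,HD}. No statement of \cite{Inv,BC}, and no classification or
transfer theorem for automorphic representations of inner forms, is assumed.

\section{Spectral results: unitary and quaternionic groups}\label{spectral}

\subsection{}\label{groups}
Let $F$ be a totally real field and $v$ a real place. In the complex case,
$\G$ is an inner form of the quasi-split unitary group $\U_{n+1}$ of a CM
extension $E/F$; it may come from a division algebra. In the quaternionic
case, $\G$ is an inner form of $\Sp_{2n+2}$ over $F$, and we put $E=F$. We
assume that $\G(F_v)=G$ and that $\G$ is compact at the other real places.
The group $\Gamma$ is the image in $G$ of a congruence subgroup of $\G(F)$.

Fix $\eta\in[0,\frac12)$ with the following property. Let $\tau$ be a unitary
cuspidal representation of $\GL_r(\Ab_E)$, $r\le N$, and let $z^p\bar z^q$
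be a character occurring in the restriction to $\CC^\times$ of the Langlands
parameter of $\tau_v$. Then
\begin{equation}\label{LRS}
|\mathrm{Re}(p+q)|\le2\eta .
\end{equation}
By \cite{LRS}, extended to ramified places in \cite[Theorem 1.2]{MS}, one can
take $\eta=\frac12-\frac1{N^2+1}$. The Ramanujan conjecture allows $\eta=0$.
It therefore suffices to prove Theorem \ref{main} with $\varepsilon=4\eta^2$.

\subsection{}
By a \emph{classical group} we mean an inner form $H$, over $F$, of one of
the following quasi-split groups: $\U_r$ (relative to $E/F$) in the complex
case; $\Sp_{2r}$ or $\SO_{2r}$ in the quaternionic case. The orthogonal group
may have any discriminant, but the split $\SO_2$ is excluded. The standard
representation of $\widehat H$ has dimension $d(H)=r$, $2r+1$ or $2r$
respectively, and we always require $d(H)\le N$. Note that $d(\G)=N$. Put
\[
\kappa(H)=(-1)^{d(H)-1}\ \text{ if $H$ is unitary},\qquad
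\kappa(H)=1\ \text{ otherwise}.
\]
A number $a\in\CC$ is \emph{integral} for $H$ if $e^{2\pi ia}=\kappa(H)$.
This means that $a$ is congruent modulo $\ZZ$ to the coordinates of the
half-sum of the positive roots.

An infinitesimal character of $H(F_v)$ is a semisimple class in
$\mathrm{Lie}(\widehat H)$. Its eigenvalues in the standard representation
form a multiset $P$ of $d(H)$ numbers, its \emph{coordinates}. We write
$P(\pi)$ for the multiset attached to a representation $\pi$. Call a
coordinate \emph{isolated} if it is real, non-integral, of multiplicity one,
and at distance $>2\eta$ from every other real non-integral coordinate.

\begin{thm}\label{pair}
Let $H$ be a classical group and $\pi$ an irreducible subrepresentation of
$L^2(H(F)\backslash H(\Ab_F))$. Then $P(\pi_v)$ has no isolated coordinate.
\end{thm}

The proof occupies \S\S\ref{local}--\ref{global}. We first deduce Theorem
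\ref{main}.

\subsection{}
Realise $G$ as the group of matrices over $\CC$ or $\HH$ that preserve
$|x_1|^2+\dots+|x_n|^2-|x_{n+1}|^2$, with Cartan decomposition
$\mathfrak k\oplus\mathfrak p$. The metric of $X$ comes from the invariant
form $\frac12\mathrm{Re}\,\mathrm{Tr}(\xi\xi')$. In the usual coordinates on
a complex Cartan subalgebra this form is $\frac12\sum_{i=1}^{n+1}x_i^2$, in
both cases. By Kuga's lemma \cite[II.2.5]{BW}, $\Delta_k$ is minus the Casimir
operator. On the forms belonging to a representation of infinitesimal
character $\nu\in\CC^{n+1}$ it thus acts by
\begin{equation}\label{casimir}
\lambda=2\sum_{i=1}^{n+1}(\rho_i^2-\nu_i^2).
\end{equation}
For $\U(n,1)$ we have $\rho=(\frac n2,\dots,-\frac n2)$ and $P=\{\nu_i\}$.
For $\Sp(n,1)$ we have $\rho=(n+1,\dots,1)$ and $P=\{\pm\nu_i\}\sqcup\{0\}$.

Let $\xi_0$ be the matrix with entries $1$ in positions $(n,n+1)$ and
$(n+1,n)$, and $0$ elsewhere. A minimal parabolic subgroup has Levi factor
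$MA$, where $A=\exp\RR\xi_0$ and $M=\{\diag(g,u,u)\}$ is
$\U(n-1)\times\U(1)$ or $\Sp(n-1)\times\Sp(1)$. For
$\sigma=\sigma_0\otimes\sigma_1$ an irreducible representation of $M$ and
$s\in\CC$, let $I(\sigma,s)$ be the normalised induction of
$\sigma\otimes(\exp t\xi_0\mapsto e^{2st})$. Define $m\in\frac12\ZZ$ by
$\sigma_1(u)=u^{2m}$ in the complex case, and by $2m=\dim\sigma_1\ge1$ in the
quaternionic case. Choose the coordinates so that $\xi_0=(1,-1,0,\dots,0)$ and
the circle of complex $u$ has cocharacter $(1,1,0,\dots,0)$. The
infinitesimal character of $I(\sigma,s)$ is then
\begin{equation}\label{nu}
\nu=(m+s,\ m-s,\ \nu_3,\dots,\nu_{n+1}),
\end{equation}
where $(\nu_3,\dots,\nu_{n+1})$ is that of $\sigma_0$
\cite[Proposition 8.22]{Knapp}. These last coordinates are integral. Since
$2m\in\ZZ$, the first two are both integral or both non-integral.

\begin{cor}\label{rankone}
Let $\pi$ occur discretely in $L^2(\G(F)\backslash\G(\Ab_F))$, and suppose
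that $\pi_v$ is a subquotient of $I(\sigma,s)$ with $s$ real. Then $m+s$ and
$m-s$ are integral, or $|s|\le\eta$.
\end{cor}

\begin{proof}
Suppose that they are not integral and that $|s|>\eta$. For $\U(n,1)$, the
only non-integral coordinate other than $m+|s|$ is at distance $2|s|$ from
it. For $\Sp(n,1)$ there are three, at distances $2|s|$, $2m$ and $2m+2|s|$,
and $2m\ge1>2\eta$. So $m+|s|$ is isolated, contrary to Theorem \ref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{casimir} and \eqref{nu}, the eigenvalue attached to any subquotient
of $I(\sigma,s)$ is
\[
\lambda=\lambda(\sigma)-4s^2,
\]
with $\lambda(\sigma)$ real and independent of $s$. By Frobenius reciprocity,
$I(\sigma,s)$ shares a $K$-type with $\bigwedge^k\mathfrak p_\CC$ exactly
when $\sigma$ occurs in $\bigwedge^k\mathfrak p_\CC$. By the Plancherel
theorem, the continuous spectrum of $\Delta_k$ on $X$ is the union of the
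half-lines $[\lambda(\sigma),\infty)$ over these $\sigma$ (see
\cite{Pe1,Pe2}). Each of them thus has $\lambda(\sigma)\ge\alpha_k$.

The representation $L^2(\Gamma\backslash G)$ of $G$ embeds in
$L^2(\G(F)\backslash\G(\Ab_F))$. As $2\ZZ\cup[\alpha_k-4\eta^2,\infty)$ is
closed, it is enough to consider the representations $\pi$ in the spectral
decomposition of the latter space for which $\pi_v$ shares a $K$-type with
$\bigwedge^k\mathfrak p_\CC$. Those in the continuous spectrum are unitarily
induced from a proper parabolic subgroup \cite{La}. For them $s\in i\RR$, and
$\lambda\ge\lambda(\sigma)\ge\alpha_k$.

If $\pi$ is discrete, then $\pi_v$ is a subquotient of some $I(\sigma,s)$ by
Harish-Chandra's subquotient theorem, and again $\lambda(\sigma)\ge\alpha_k$.
Suppose that the real number $\lambda$ is less than $\alpha_k-4\eta^2$. Then
$s^2$ is real and exceeds $\eta^2$, so $s$ is real and $|s|>\eta$. By
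Corollary \ref{rankone}, $\nu_i\in\rho_i+\ZZ$ for all $i$. As
$2\rho_i\in\ZZ$, both $\rho_i-\nu_i$ and $\rho_i+\nu_i$ are integers, and
\eqref{casimir} shows that $\lambda$ is even.
\end{proof}

\subsection{The case of functions}
Corollary \ref{rankone} also lists the possible integers, one $M$-type at a
time. For $\sigma$ trivial we have $\lambda(\sigma)=R^2$, with $R=n$ in the
complex case and $R=2n+1$ in the quaternionic case, and $m+s$ is integral
exactly when $2s\in R+2\ZZ$. Since $\lambda\ge0$, the spectrum on functions
lies in
\[
\{R^2-(R-2j)^2 : j\in\ZZ,\ 0\le j\le R/2\}\ \cup\ [R^2-\varepsilon,\infty),
\]
as found in \cite{BC}.

\section{Arthur parameters at the real place}\label{local}

Let $H$ be a quasi-split classical group, $\kappa=\kappa(H)$, and
$\psi:W_\RR\times\SL_2(\CC)\to{}^LH$ an Arthur parameter at $v$, not
necessarily bounded on $W_\RR=\CC^\times\cup j\CC^\times$. Through $\psi$,
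the group $\CC^\times\times\SL_2(\CC)$ acts on the standard representation
$V$ of $\widehat H$. There is a non-degenerate bilinear form $B$ on $V$ with
\begin{equation}\label{B}
B(\psi(z,g)x,\psi(\bar z,g)y)=B(x,y),\qquad
B(y,x)=\kappa\,B(x,\psi(-1,1)y).
\end{equation}
For unitary groups this is the usual description of parameters as conjugate
self-dual representations of sign $\kappa$; see \cite[Lemma 2.2.1]{Mok} and
its extension to Arthur parameters in \cite[\S2.2]{Mok}. For the other groups,
all of $W_\RR\times\SL_2(\CC)$ acts on $V$ and preserves a non-degenerate
symmetric form $B_0$. One takes $B(x,y)=B_0(x,\psi(j,1)y)$, and \eqref{B}
follows from $j\bar z=zj$ and $j^2=-1$.

Let $V(p,q,l)$ be the subspace on which $(z,\diag(t,t^{-1}))$ acts by
$z^p\bar z^qt^{2l}$, where $p-q\in\ZZ$ and $2l\in\ZZ$. The infinitesimal
character $P(\psi)$ of $\psi$ is the multiset to which each $V(p,q,l)$
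contributes $\dim V(p,q,l)$ copies of $p+l$.

\begin{lem}\label{weights}
If every weight $(p,q,l)$ of $V$ satisfies \eqref{LRS}, then $P(\psi)$ has no
isolated coordinate.
\end{lem}

\begin{proof}
Let $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\langle x,y\rangle=B(x,\psi(1,w)y)$. Conjugation by $w$ inverts every
diagonal $g\in\SL_2(\CC)$, and $w^{-1}=-w$. For such $g$, \eqref{B} gives
\[
\langle\psi(z,g)x,\psi(\bar z,g^{-1})y\rangle=\langle x,y\rangle,\qquad
\langle y,x\rangle=\kappa\,\langle x,\psi(-1,-1)y\rangle .
\]
By the first identity, this non-degenerate form pairs $V(p,q,l)$ perfectly
with $V(-q,-p,l)$.

Let $a=p+l$ be a real non-integral coordinate, with $V(p,q,l)\ne0$. Then
$a'=-q+l$ is a coordinate as well. It is real and non-integral, because
$a+a'=p-q+2l\in\ZZ$. Moreover $|a-a'|=|p+q|\le2\eta$. So $a$ is not isolated
if $a'\neq a$.

If $a'=a$, then $V(p,q,l)$ is paired with itself, and $2a\in\ZZ$. The element
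$\psi(-1,-1)$ acts on this space by $(-1)^{p-q+2l}=(-1)^{2a}$, which is
$-\kappa$ since $a$ is not integral. By the second identity, the form is
alternating on $V(p,q,l)$. Hence $\dim V(p,q,l)\ge2$, and again $a$ is not
isolated.
\end{proof}

\section{The global argument}\label{global}

\subsection{}\label{inputs}
Let $H$ be a classical group. From now on $\nu$ is an infinitesimal character
of $H(F\otimes_\QQ\RR)$, and $P(\nu)$ is the multiset of coordinates of its
component at $v$. Let $L^2_\nu(H)$ be the part of the discrete spectrum with
infinitesimal character $\nu$. Test functions $f$ lie in the Hecke algebra of
$H(\Ab_F)$. We quote three results.

\medskip\noindent
(A) \emph{Stabilisation} (\cite[\S\S3.1--3.2]{Ar}; for fixed $\nu$,
\cite[X.5 and X.8.1]{MW}). The discrete part $I^H_\nu(f)$ of the trace
formula is the sum of $\tr(f\mid L^2_\nu(H))$ and of terms attached to the
proper Levi subgroups. Each of these is a multiple of the trace of $f$,
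composed with an intertwining operator, on a representation of infinitesimal
character $\nu$ that is unitarily induced from the discrete spectrum of the
Levi subgroup. One has
\begin{equation}\label{stab}
I^H_\nu(f)=S^{H^*}_\nu(f^{H^*})+\sum_{H'}\iota(H,H')
\sum_{\nu'\mapsto\nu}S^{H'}_{\nu'}(f^{H'}).
\end{equation}
Here $H^*$ is the quasi-split inner form, $H'$ runs over the proper elliptic
endoscopic data, and one can take $f^{H^*}=f$ if $H=H^*$. The stable
distribution $S^{H'}_{\nu'}$ is a combination of characters of infinitesimal
character $\nu'$, and likewise for $H^*$. For a product of groups it is the
tensor product of those of the factors.

\medskip
In (B) and (C), $H$ is quasi-split and $d=d(H)$. If $H$ is orthogonal, call
$f$ \emph{symmetric} if it is invariant under the outer automorphism at each
place \cite[\S1.5]{Ar}. For the other groups, call every $f$ symmetric.

\medskip\noindent
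(B) \emph{The stable multiplicity formula} (\cite[\S3.4, Theorems 1.4.2 and
4.1.2]{Ar}; \cite[\S\S2.4, 4.3, Theorem 5.1.2]{Mok}). For $t\ge0$ and
$f=\bigotimes_u f_u$ symmetric,
\begin{equation}\label{smf}
\sum_{\|\mathrm{Im}\,\nu\|=t}S^H_\nu(f)=\sum_\psi c_{t,\psi}\prod_u f_u(\psi_u),
\end{equation}
where the $c_{t,\psi}$ are constants, and each side has finitely many
non-zero terms. Each $\psi$ is a formal sum of terms $\tau_i\boxtimes R_i$, of
total dimension $d$, where $\tau_i$ is a unitary cuspidal representation of a
general linear group over $E$ and $R_i$ is a representation of $\SL_2(\CC)$.
Replacing $\tau_i$ by the Langlands parameter of $\tau_{i,v}$ gives $\psi_v$,
which factors through ${}^LH$. (For unitary groups we use standard base
change.)

\medskip\noindent
(C) \emph{The linear form $f_v(\psi_v)$} (\cite[Corollary 2.1.2, Theorem
2.2.1(a)]{Ar}; \cite[Proposition 3.1.1, Theorem 3.2.1(a)]{Mok}; unbounded
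parameters are treated there by parabolic induction). Every symmetric $f_v$ is
the transfer of a function $\varphi$ on twisted $\GL_d(E_v)$. The number
$f_v(\psi_v)$ is the twisted trace of $\varphi$ on the representation of
$\GL_d(E_v)$ attached to $\psi_v$. Transfer of functions commutes with the
action of the centres of the enveloping algebras \cite[I.2.8]{MW}.

\begin{lem}\label{stable}
Let $H$ be quasi-split, and let $P$ have an isolated coordinate. For all
$t\ge0$ and all symmetric $f$,
\[
\sum_{\|\mathrm{Im}\,\nu\|=t,\ P(\nu)=P}S^H_\nu(f)=0 .
\]
\end{lem}

\begin{proof}
We may assume that $f$ is a tensor product. A symmetric polynomial $D$ in $d$
variables defines an element of the centre of the enveloping algebra of
$\GL_d(E_v)$ (of its holomorphic factor, if $E_v=\CC$). This element acts on
the representation attached to $\psi_v$ by $D(P(\psi_v))$. Its image $D_H$ in
the centre for $H(F_v)$ takes the value $D(P(\nu))$ at $\nu$, and preserves
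symmetric functions. Replace $f_v$ by $D_Hf_v$ in \eqref{smf}. By (C),
\[
\sum_{\|\mathrm{Im}\,\nu\|=t}D(P(\nu))\,S^H_\nu(f)
=\sum_\psi D(P(\psi_v))\,c_{t,\psi}\prod_u f_u(\psi_u).
\]
By \eqref{LRS} and Lemma \ref{weights}, no $P(\psi_v)$ equals $P$. Choose $D$
equal to $1$ at $P$, and to $0$ at the finitely many other multisets that
belong to non-zero terms of \eqref{smf}.
\end{proof}

\subsection{Proof of Theorem \ref{pair}}
We prove the following by induction on $d(H)$: \emph{if $P(\nu)$ has an
isolated coordinate, then $L^2_\nu(H)=0$ and $S^{H^*}_\nu=0$.} For the
trivial group there is no non-integral coordinate, and nothing to prove. Let
$a$ be an isolated coordinate of $P(\nu)$.

\medskip\noindent
\emph{The proper endoscopic terms vanish.} We have $H'=H_1\times H_2$, with
$H_1,H_2$ quasi-split classical groups and $d(H_i)<d(H)$
(\cite[\S1.2]{Ar}, \cite[\S\S2.1, 2.4]{Mok}). If $(\nu_1,\nu_2)\mapsto\nu$,
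then
\[
P(\nu)=(P(\nu_1)+c_1)\sqcup(P(\nu_2)+c_2).
\]
Here $c_i=0$ unless $H$ is unitary. In that case the embedding of $L$-groups
twists the $i$-th block at $v$ by $(z/\bar z)^{c_i}$, with
$2c_i\equiv d(H)-d(H_i)\bmod 2$. Thus $c_i$ is always real, and
$e^{2\pi ic_i}=\kappa(H)/\kappa(H_i)$. Translation by $c_i$ therefore matches
the numbers integral for $H_i$ with those integral for $H$. If $a$ lies in
the $i$-th block, then $a-c_i$ is isolated in $P(\nu_i)$, and
$S^{H_i}_{\nu_i}=0$ by induction.

\medskip\noindent
\emph{The Levi terms vanish.} A proper Levi subgroup has the form
$L\times H_0$, where $L(F_v)$ is a product of general linear groups over
$\RR$, $\CC$ or $\HH$. The group $H_0$ is trivial, or classical with
$d(H_0)<d(H)$ and $\kappa(H_0)=\kappa(H)$. Suppose that $\nu$ is the
infinitesimal character of the representation induced from a unitary discrete
$\tau\otimes\pi_0$. Then
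\[
P(\nu)=Q\sqcup\overline Q\sqcup P(\pi_{0,v})
\]
for some multiset $Q$, the bar denoting complex conjugation. Indeed, over
$\RR$ or $\HH$ a representation of infinitesimal character $Q$ contributes
$Q\sqcup-Q$, and unitarity gives $-Q=\overline Q$. Over $\CC$, one of
infinitesimal character $(Q,Q')$ contributes $Q\sqcup-Q'$, and unitarity gives
$-Q'=\overline Q$. Now a real element of $Q\sqcup\overline Q$ occurs at least
twice. So $a$ lies in $P(\pi_{0,v})$ and is isolated there, which the
induction hypothesis forbids.

\medskip
For every $\nu$ with an isolated coordinate, \eqref{stab} is thus reduced to
\begin{equation}\label{one}
\tr(f\mid L^2_\nu(H))=S^{H^*}_\nu(f^{H^*}).
\end{equation}
Suppose first that $H=H^*$, and take $f=h*h^*$, where $h$ is symmetric and
$h^*(x)=\overline{h(x^{-1})}$. By \eqref{one}, each term of the sum in Lemma
\ref{stable} is the squared Hilbert--Schmidt norm of $h$ on $L^2_\nu(H)$. So
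every symmetric $h$ acts by zero on these spaces. The symmetric functions
contain an approximate identity, whence $L^2_\nu(H)=0$. Now \eqref{one} gives
$S^H_\nu(f)=0$ for all $f$, symmetric or not.

For general $H$, we have just shown that the right side of \eqref{one}
vanishes. Taking $f=h*h^*$ with $h$ arbitrary gives $L^2_\nu(H)=0$. This
completes the induction, and the proof of Theorems \ref{pair} and
\ref{main}. \qed

\end{document}
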